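# Quantum evolution as geodesic motion: Which observables can share a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryukov showed that the Schrödinger flow of one injective observable consists of geodesics of a Riemannian metric on the sphere of states, and proposed that one metric can serve all observables of interest. We determine exactly when such a metric exists for a finite dimensional Lie algebra of possibly unbounded observables, on the sphere and on the projective space. The algebra must act without zeros and must be the sum of a two-step nilpotent algebra and at most one copy of $su(2)$. Whenever this holds, the metric is constructed explicitly. Position, momentum and the free Hamiltonian share a metric on the projective space, but no metric on the sphere serves all combinations of position, momentum and spin. Of the commutators in the algebra, only those of $su(2)$ produce curvature. We also show that the metric determines a positive Hamiltonian with discrete spectrum among its bounded perturbations, and we classify the nonresonant linear families of Hamiltonians that share a metric in finite dimensions.

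## 1. Introduction

The geodesic law of general relativity is powerful because a single metric accounts for the motion of every freely falling body. A geometric theory of quantum evolution should meet the same standard. A metric that must be rebuilt for each Hamiltonian only restates the dynamics.

In Ref. 1 Kryukov associated with an observable $A$ the vector field $X_A(\varphi)=-iA\varphi$ on the unit sphere of states. For injective $A$ he proved that its integral curves are geodesics of the metric defined by $(AA^*)^{-1}$. He also observed that the Killing metric on $S^3$ serves all components of spin $1/2$. In Sec. 7 of that paper, these two cases are taken as evidence for one metric in which all observables of interest generate geodesics, and commutators are interpreted as its curvature. The interpretation is developed in Refs. 2–4. His recent work (Ref. 5) is based on the Fubini–Study metric instead.

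Three parts of differential geometry bear on the existence of a common metric. Wadsley and Sullivan (Refs. 6, 7) characterized the *single* vector fields that are geodesic for some metric. Berestovskii and Nikonorov (Refs. 8, 9) studied Killing fields of constant length and linear spaces of such fields. These are geodesic fields that also *preserve the metric*. Diatta, Manga and Sy (Ref. 10) studied metrics *on a Lie group itself* for which the translates of one-parameter subgroups are geodesics. In the positive definite case they arrived at products of compact and two-step nilpotent groups.

In the current paper the metric is not assumed to be invariant, and it is defined on a space of states, where the group may act neither freely nor properly. The main result, Theorem 1, is a necessary and sufficient condition for a Lie algebra of observables to share a metric. Its algebraic part is the one known from Ref. 10. The main new step is to show that the only further obstruction is a zero of one of the fields. Both existence results of Ref. 1 are special cases. Theorems 2–4 treat families that need not be closed under commutators.

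The paper is arranged as follows. In Sec. 2 we collect the properties of geodesic fields that will be needed. In Sec. 3 we state the main theorem and prove necessity, and in Sec. 4 we construct the metric. Position, momentum and spin are treated in Sec. 5. Pairs of Hamiltonians are considered in Sec. 6, and linear families on a finite dimensional sphere in Sec. 7.

## 2. Geodesic vector fields on the space of states

Let $H$ be a complex Hilbert space and let $D\subset H$ be a dense, continuously included Fréchet space. An *observable* is a self-adjoint operator $A$ whose unitary group preserves $D$, the map $(t,\varphi)\mapsto e^{-iAt}\varphi$ being smooth from $\mathbb R\times D$ to $D$. For bounded operators we can take $D=H$. For the generators of a unitary representation of a Lie group we can take the space of smooth vectors, on which the group acts smoothly (Ref. 11).

Let $S$ be the unit sphere of $D$ and $\mathbb P$ its projective space. The letter $M$ stands for either of them, and $g_0$ for the round or the Fubini–Study metric. An observable $A$ generates a Killing field $X_A$ of $g_0$. The zeros of $X_A$ are the unit vectors in the kernel of $A$ when $M=S$, and the rays of eigenvectors when $M=\mathbb P$.

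A *metric* is any smooth field $g$ of positive definite inner products on the tangent spaces of $M$, with smoothness understood as in Ref. 12. It need not define the topology of $M$. In particular, every smooth metric on the whole unit sphere of $H$ restricts to a metric on $S$. A *geodesic* is a critical curve of the energy. In a chart this means that
$$
g(\ddot x,\eta)=\tfrac12(\partial_\eta g)(\dot x,\dot x)-(\partial_{\dot x}g)(\dot x,\eta)\quad\text{for all }\eta. \tag{2.1}
$$
A geodesic lying in an immersed submanifold is a geodesic of the induced metric. A vector field is *geodesic* if all of its integral curves are geodesics. Observables *share a metric* if their fields are geodesic for one and the same metric.

For a vector field $X$, put $\alpha=g(X,\cdot)$ and $f=g(X,X)$. In a chart,
$$
d\alpha(X,\eta)+\tfrac12df(\eta)=g(\partial_XX,\eta)+(\partial_Xg)(X,\eta)-\tfrac12(\partial_\eta g)(X,X).
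$$
Comparing with Eq. (2.1), we find that $X$ is geodesic if and only if
$$
\iota_Xd\alpha=-\tfrac12df,\qquad\text{or equivalently}\qquad L_X\alpha=\tfrac12df. \tag{2.2}
$$
This is the identity behind the criterion of Refs. 6, 7. It shows that a Killing field of constant length is geodesic. If $A$ has a bounded inverse, Kryukov's metric
$$
g_A(\xi,\eta)=\operatorname{Re}(A^{-1}\xi,A^{-1}\eta) \tag{2.3}
$$
makes $X_A$ such a field on $S$.

We will use three further facts.

**(I)** *If $X_A$ is geodesic and vanishes at a point, then it vanishes identically.*

Take a chart centered at the zero, and let $L$ be the linearization of $X=X_A$ there. Substitute $x=s\xi$, $\dot x=X(x)$ and $\ddot x=\partial_XX(x)$ into Eq. (2.1). The right side is $O(s^2)$, so the terms of order $s$ give $L^2=0$. Since $L$ is skew-symmetric for $g_0$, it follows that $L=0$. On $S$ the operator $L$ is the restriction of $-iA$ to the tangent space, so $A=0$. On $\mathbb P$ it is the restriction of $-i(A-\lambda)$ to the orthogonal complement of an eigenvector with eigenvalue $\lambda$, so $A=\lambda$.

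**(II)** *If $X_A$ and $X_{A'}$ are geodesic on $S$ and $A'\varphi=cA\varphi$ with $\varphi\in D$ and $c$ real, then $A'^2\varphi=c^2A^2\varphi$.*

For normalized $\varphi$, the geodesics $e^{-iA't}\varphi$ and $e^{-icAt}\varphi$ have the same initial position and velocity. By Eq. (2.1) they have the same initial acceleration.

**(III)** *If $H$ is finite dimensional and $X_A$ is geodesic on $S$, then $f$ is constant and the flow of $X_A$ preserves $\alpha$.*

Evaluating the first form of Eq. (2.2) on $X=X_A$ gives $Xf=0$. The second form then integrates to $F_t^*\alpha=\alpha+\frac t2df$, where $F_t$ is the flow. The left side is bounded in $t$, because $F_t$ is an isometry of the compact manifold $(S,g_0)$. Hence $df=0$.

## 3. Lie algebras of observables

Consider a unitary representation of a connected finite dimensional Lie group that acts smoothly on $D$. Let $\mathfrak g$ be the Lie algebra of vector fields that it induces on $M$. When $M=\mathbb P$, observables that differ by a constant give the same field.

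**Theorem 1.** *There is a metric on $M$ for which every field in $\mathfrak g$ is geodesic if and only if the following conditions hold.*

*(i) No nonzero field in $\mathfrak g$ vanishes at a point of $M$.*

*(ii) The algebra is a direct sum of ideals $\mathfrak g=\mathfrak k\oplus\mathfrak n$, where $\mathfrak k$ is compact semisimple or zero and $[[\mathfrak n,\mathfrak n],\mathfrak n]=0$.*

*In this case $\mathfrak k$ is $0$ or $su(2)$ when $M=S$, and $\mathfrak k=0$ when $M=\mathbb P$. For every such metric $g$ the orbits are totally geodesic, and their curvature satisfies*
$$
g(R(X,Y)Y,X)=\tfrac14\,g([X_{\mathfrak k},Y_{\mathfrak k}],[X_{\mathfrak k},Y_{\mathfrak k}]),\qquad X,Y\in\mathfrak g, \tag{3.1}
$$
*where the subscript denotes the component in $\mathfrak k$.*

Assume first that the metric exists. Condition (i) follows from (I). Fix $m\in M$, and let $G$ be the simply connected group with Lie algebra $\mathfrak g$. By (i), the orbit map $G\to M$ through $m$ is an immersion. Every tangent vector to the orbit is the value of a field in $\mathfrak g$, so the orbit is totally geodesic.

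We now use the curvature argument of Ref. 10. Let $\nabla$ be the Levi-Civita connection of the metric induced on $G$. We have $\nabla_XX=0$ for all $X\in\mathfrak g$. Polarization, the absence of torsion and the Jacobi identity give
$$
\nabla_XY=\tfrac12[X,Y],\qquad R(X,Y)Z=-\tfrac14[[X,Y],Z]. \tag{3.2}
$$
Curvature operators are skew-symmetric. Therefore $\operatorname{ad}C$ is skew-symmetric for the inner product $g_m$ on $\mathfrak g$ whenever $C$ belongs to $\mathfrak d=[\mathfrak g,\mathfrak g]$.

In particular, $\mathfrak d$ has an invariant inner product. It follows that $\mathfrak d=\mathfrak k\oplus\mathfrak a$, where $\mathfrak k=[\mathfrak d,\mathfrak d]$ is compact semisimple and $\mathfrak a$ is the center of $\mathfrak d$. For $Z\in\mathfrak a$ we have $(\operatorname{ad}Z)^2\mathfrak g\subset[Z,\mathfrak d]=0$. Skew-symmetry gives $\operatorname{ad}Z=0$, so $\mathfrak a$ is central in $\mathfrak g$.

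The semisimple ideal $\mathfrak k$ splits off: $\mathfrak g=\mathfrak k\oplus\mathfrak n$, where $\mathfrak n$ is its centralizer. Since $[\mathfrak n,\mathfrak n]\subset\mathfrak d\cap\mathfrak n=\mathfrak a$, condition (ii) follows.

To obtain Eq. (3.1), put $C=[X_{\mathfrak k},Y_{\mathfrak k}]$. The difference $[X,Y]-C$ is central, and $\operatorname{ad}Y_{\mathfrak k}$ is skew-symmetric. Hence
$$
4g(R(X,Y)Y,X)=g([Y_{\mathfrak k},C],X)=-g(C,[Y_{\mathfrak k},X])=g(C,C).
$$

Finally, Levi's theorem lifts $\mathfrak k$ to the Lie algebra of the represented group, where it generates a compact subgroup. Let $T$ be a maximal torus of this subgroup. The Fourier components $\int_T\overline{\chi(t)}\,t\varphi\,dt$ of a nonzero vector $\varphi\in D$ belong to $D$, and at least one of them is nonzero. This component is a joint eigenvector of $T$. On $\mathbb P$, all fields generated by $T$ vanish at its ray. On $S$, a subspace of these fields of codimension at most one vanishes at its normalization. By (i), the rank of $\mathfrak k$ is zero in the first case and at most one in the second.

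Only the existence of the metric remains to be proved.

## 4. Construction of the metric

Assume (i) and (ii). Let $\mathfrak z$ be the center of $\mathfrak n$ and write $\mathfrak n=\mathfrak v\oplus\mathfrak z$ as a vector space. Then $[\mathfrak v,\mathfrak v]\subset\mathfrak z$, and $\mathfrak z$ is central in $\mathfrak g$. Choose inner products $\langle\cdot,\cdot\rangle$ on $\mathfrak k$, $\mathfrak v$ and $\mathfrak z$, the first of them invariant.

We begin by constructing a smooth map $y:M\to\mathfrak v$ such that
$$
Xy=X_{\mathfrak v}\quad\text{for all }X\in\mathfrak g. \tag{4.1}
$$
If $\mathfrak v=0$, take $y=0$. Otherwise choose bases $Z_k$ of $\mathfrak z$ and $Y_j$ of $\mathfrak v$. Define a matrix-valued function $\Phi$ on $M$ and linear maps $T_m$ from $\mathfrak v$ to matrices by
$$
\Phi_{kj}=g_0(Z_k,Y_j),\qquad (T_mY)_{kj}=g_0(Z_k,[Y,Y_j])(m).
$$
Every $X\in\mathfrak g$ is a Killing field of $g_0$, so
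$$
Xg_0(U,U')=g_0([X,U],U')+g_0(U,[X,U']).
$$
The fields $Z_k$ and $[Y,Y_j]$ are central. Consequently
$$
X\Phi=TX_{\mathfrak v},\qquad XT=0. \tag{4.2}
$$

Each $T_m$ is injective. In fact, suppose that $T_mY=0$. Then the field $[Y,Y_j]\in\mathfrak z$ is orthogonal at $m$ to all fields of $\mathfrak z$, and so it vanishes at $m$. By (i), $[Y,Y_j]=0$ for every $j$. Hence $Y$ is central, and $Y=0$. We can therefore define
$$
y=(T^*T)^{-1}T^*\Phi,
$$
and Eq. (4.1) follows from Eq. (4.2).

Next we split the tangent spaces. Let $\mathcal H_m$ consist of the vectors in $\ker dy$ that are $g_0$-orthogonal to the values at $m$ of the fields in $\mathfrak k\oplus\mathfrak z$. Every $\xi\in T_mM$ has a unique decomposition
$$
\xi=\omega(\xi)(m)+h\xi,\qquad \omega(\xi)\in\mathfrak g,\quad h\xi\in\mathcal H_m.
$$
To find it, subtract from $\xi$ the value of the field $dy(\xi)\in\mathfrak v$. Then subtract the orthogonal projection of the remainder onto $(\mathfrak k\oplus\mathfrak z)(m)$, where $dy$ vanishes. This only requires inverting a finite Gram matrix, which is nonsingular by (i). Thus $\omega$ is a smooth $\mathfrak g$-valued one-form, with $\omega(X)=X$ and $\omega_{\mathfrak v}=dy$. When $\mathfrak v=0$, it is the mechanical connection of geometric mechanics (Ref. 13).

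The flows of $\mathfrak g$ preserve $g_0$, the form $dy$ and the ideal $\mathfrak k\oplus\mathfrak z$. They therefore preserve $\mathcal H$. It follows that $L_X\omega=-[X,\omega]$, since both sides vanish on $\mathcal H$ and both take the value $-[X,Y]$ on $Y\in\mathfrak g$. As $\omega(X)$ is constant, Cartan's formula gives
$$
\iota_Xd\omega_{\mathfrak k}=-[X_{\mathfrak k},\omega_{\mathfrak k}],\qquad \iota_Xd\omega_{\mathfrak z}=-[X_{\mathfrak v},dy]. \tag{4.3}
$$

Now introduce the $\mathfrak z$-valued form
$$
\sigma=\omega_{\mathfrak z}+\tfrac12[y,dy].
$$
The differential of its second term is $(\xi,\eta)\mapsto[dy(\xi),dy(\eta)]$. For $X\in\mathfrak g$, put $s=\sigma(X)=X_{\mathfrak z}+\frac12[y,X_{\mathfrak v}]$. Equations (4.1) and (4.3) yield
$$
\iota_Xd\sigma=0,\qquad Xs=\tfrac12[X_{\mathfrak v},X_{\mathfrak v}]=0. \tag{4.4}
$$

We claim that the required metric is
$$
g(\xi,\xi)=|\omega_{\mathfrak k}(\xi)|^2+|dy(\xi)|^2+|\sigma(\xi)|^2+g_0(h\xi,h\xi). \tag{4.5}
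$$
If all four terms vanish, then $\omega(\xi)=0$ and $h\xi=0$. So $g$ is positive definite. For $X\in\mathfrak g$ we have $hX=0$, and therefore
$$
\alpha=\langle X_{\mathfrak k},\omega_{\mathfrak k}\rangle+\langle X_{\mathfrak v},dy\rangle+\langle s,\sigma\rangle,\qquad f=|X_{\mathfrak k}|^2+|X_{\mathfrak v}|^2+|s|^2.
$$
Using Eqs. (4.3) and (4.4) and the invariance of the inner product on $\mathfrak k$, we obtain
$$
\iota_Xd\alpha=-\langle X_{\mathfrak k},[X_{\mathfrak k},\omega_{\mathfrak k}]\rangle+\langle Xs,\sigma\rangle-\langle ds,s\rangle+\langle s,\iota_Xd\sigma\rangle=-\langle ds,s\rangle=-\tfrac12df.
$$
This is Eq. (2.2), and the proof of Theorem 1 is complete. ∎

Let us remark that when $\mathfrak n$ is not abelian, no invariant metric can do the same. Invariance and Eq. (2.2) would make $g(X,Y)$ constant for $X,Y\in\mathfrak g$. This would give an invariant inner product on $\mathfrak n$, and a nilpotent algebra with such an inner product is abelian. These cases are thus outside the scope of the Killing field methods of Refs. 1, 8, 9.

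## 5. Position, momentum, spin and the curvature

For a single nonzero observable, Theorem 1 says that a metric on $S$ exists exactly when the observable has no kernel in $D$. For a single nonscalar observable, a metric on $\mathbb P$ exists exactly when it has no eigenvector in $D$. For the spin operators $s_1,s_2,s_3$ on $\mathbb C^{2j+1}$ with $j>0$, a metric on $S$ exists exactly when $j$ is a half-integer.

Now let $D$ be the Schwartz space in $L_2(\mathbb R^d)$ and consider
$$
A=a\,p^2+b\cdot p+c\cdot x+e \tag{5.1}
$$
with real coefficients, not all zero. Such an operator has no kernel in $D$. In fact, if $c=0$, then in the momentum representation $A$ is multiplication by a nonzero polynomial. If $c\ne0$, the equation $A\varphi=0$ gives $c\cdot\nabla|\widetilde\varphi|^2=0$ for the Fourier transform $\widetilde\varphi$, and so $\varphi=0$.

With $a=0$, the operators of Eq. (5.1) form the Heisenberg algebra. Hence *all combinations of position, momentum and the identity share a metric on $S$*. In this case the entries of $\Phi$ are the expectation values of $x$ and $p$, so $y$ is, up to a linear change, the classical phase space point of the state.

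With $a$ arbitrary, the algebra is three-step nilpotent, and no metric on $S$ serves all of it. Modulo constants, however, it is two-step nilpotent. Since $e$ is arbitrary, its nonscalar elements have no eigenvectors. Hence *one metric on $\mathbb P$ makes geodesic the evolution of a particle of any mass in any uniform field, together with the flows of position and momentum*.

In both cases Eq. (3.2) shows that the orbits are flat, whichever admissible metric is chosen. In particular, on $S$ the bracket of the position and momentum fields is nowhere zero, and yet both fields are tangent to flat totally geodesic submanifolds. The identification of commutators with curvature in Refs. 1, 3, 4 therefore holds for spin but fails for the canonical commutator.

Let us add spin $1/2$, so that $H=L_2(\mathbb R^d)\otimes\mathbb C^2$. A nonzero operator $c\cdot x+u\cdot s$ has no kernel, as one sees by diagonalizing $u\cdot s$. By Theorem 1, all such operators share a metric on $S$. The same holds with $p$ in place of $x$. Thus any two of position, momentum and spin are compatible. The three together are not, even if the identity is left out.

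**Theorem 2.** *No metric on $S$ is shared by all real linear combinations of $x_1,p_1,s_1,s_2,s_3$.*

Suppose that such a metric exists. Let $O$ be the orbit of a product state under the Heisenberg group of $x_1,p_1$ and the spin group $SU(2)$. Denote the five fields by $X_x,X_p,K_1,K_2,K_3$, and let $Z$ be the field of the identity operator. Then $[X_x,X_p]=\pm Z$.

Every point of $O$ is a product state, and every spinor is an eigenvector of a component of spin. Hence on $O$ we have $Z=\sum n_iK_i$ with a nowhere vanishing function $n=(n_1,n_2,n_3)$. So the five fields span the tangent spaces of $O$. As in Eq. (3.2), the induced connection satisfies $\nabla_XY=\frac12[X,Y]$ for their constant combinations.

Let $K,K'$ be constant combinations of the $K_i$. They commute with $X_x$, $X_p$ and $Z$. Therefore
$$
R(K,X_x)K'=0,\qquad R(K,X_x)X_p=\pm\tfrac12\nabla_KZ=\pm\tfrac12\nabla_ZK=\pm\tfrac14\sum_i n_i[K_i,K].
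$$
Fix $m\in O$ and choose $K$ so that the last vector is nonzero at $m$. This vector equals $K'(m)$ for some $K'$. At $m$ we then have
$$
0<g(K',K')=g(R(K,X_x)X_p,K')=-g(X_p,R(K,X_x)K')=0,
$$
which is a contradiction. ∎

## 6. The metric determines the Hamiltonian

We now consider just two Hamiltonians and ask nothing of their combinations or commutators. Let $A$ be a strictly positive operator with compact resolvent, and let $D=\bigcap_kD(A^k)$. Let $B$ be a symmetric operator that is bounded on each $D(A^k)$, $k\ge0$, with its graph norm. Put $A'=A+B$. In finite dimensions $A'$ is an arbitrary Hermitian matrix.

**Theorem 3.** *The operators $A$ and $A'$ share a metric on $S$ if and only if $A'^2=c^2A^2$ for a real constant $c$. In particular, if $A'$ is also positive, then $A'$ is a multiple of $A$.*

If $A'^2=c^2A^2$ with $c\neq0$, then $A'$ commutes with $A$, and $X_{A'}$ is a Killing field of constant length for the metric of Eq. (2.3). The case $A'=0$ is trivial.

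Conversely, suppose that a common metric exists and $A'\ne0$. By (I), $A'$ is injective on $D$. The operator $T=A^{-1/2}BA^{-1/2}$ is compact and self-adjoint. For an eigenvalue $\mu\neq0$ of $T$, consider the finite dimensional space $F_\mu=A^{-1/2}\ker(T-\mu)$. Its elements satisfy $\varphi=\mu^{-1}A^{-1}B\varphi$, and iteration shows that they lie in $D$. Thus
$$
F_\mu=\{\varphi\in D:\ A'\varphi=(1+\mu)A\varphi\},
$$
and $1+\mu\ne0$. For $\varphi\in F_\mu$, fact (II) gives
$$
(1+\mu)A'A\varphi=A'^2\varphi=(1+\mu)^2A^2\varphi.
$$
Hence $A\varphi\in F_\mu$.

So $F_\mu$ is spanned by eigenvectors of $A$ and coincides with $\ker(T-\mu)$. The orthogonal complement of all these spaces is $\ker T$. It is therefore also spanned by eigenvectors of $A$, and $B$ annihilates them. We obtain an orthonormal basis $v_j$ of $H$ with
$$
Av_j=\lambda_jv_j,\qquad A'v_j=c_j\lambda_jv_j.
$$

The unit sphere in the span of $v_i$ and $v_j$ is invariant under both flows. By (III), both fields have constant length on it. The ratio of these lengths is $|c_i|$ at $v_i$ and $|c_j|$ at $v_j$. All $|c_j|$ are therefore equal, which proves the theorem. ∎

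In infinite dimensions $\lambda_j\to\infty$. The boundedness of $B$ then forces $c_j=1$ for all but finitely many $j$, so $B$ has finite rank. Take, for example, a positive operator $A=-\Delta+U$ on a closed manifold, with $U$ smooth. Multiplication by a nonzero smooth function has infinite rank. Hence *every change of the smooth potential, even by a constant, requires a different metric*. The dependence on the Hamiltonian in Eq. (2.3) cannot be removed by a better choice of metric.

## 7. Linear families of Hamiltonians on a finite dimensional sphere

Indefinite Hamiltonians allow more freedom, as the example of spin shows. Let $H=\mathbb C^n$, and let $V$ be a real linear space of Hermitian matrices with $\dim V\geq2$. We call a spectrum *resonant* if it contains a three-term arithmetic progression with terms of both signs.

**Theorem 4.** *Suppose that the elements of $V$ share a metric on $S$. Then there is a positive definite quadratic form $q$ on $V$ such that all $A\in V$ with $q(A)=1$ are invertible and have the same spectrum, counted with multiplicities. If this spectrum is not resonant, there is a positive definite matrix $W$ such that*
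$$
A^2=q(A)\,W\quad\text{for all }A\in V. \tag{7.1}
$$
*Conversely, every family satisfying Eq. (7.1) shares a metric.*

The converse is immediate, because under Eq. (7.1) all the metrics $g_A$ of Eq. (2.3) are proportional.

Assume now that a common metric $g$ exists. By (III) and polarization, $g(X_A,X_B)$ is constant on $S$ for $A,B\in V$. It defines an inner product on $V$, whose quadratic form we denote by $q$. By (I), the nonzero elements of $V$ are invertible.

Let $A,B$ be orthonormal and put $A_\theta=A\cos\theta+B\sin\theta$. By Rellich's theorem (Ref. 14, Chap. II, §6), the eigenvalues $\lambda_j(\theta)$ of $A_\theta$ and an orthonormal basis of eigenvectors $\varphi_j(\theta)$ can be chosen analytic in $\theta$. The loop $t\mapsto e^{-2\pi it}\varphi_j(\theta)$, $0\le t\le1$, is a closed geodesic of speed $2\pi/|\lambda_j(\theta)|$. The energy is constant along a smooth family of its critical points. Hence each $\lambda_j$ is constant. This proves the first assertion and gives
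$$
\det(1+sA^{-1}B)=(1+s^2)^{n/2}. \tag{7.2}
$$

Let $\Pi_\lambda$ be the spectral projections of $A$, with $\Pi_\lambda=0$ off the spectrum. Decompose the Heisenberg evolution of $B$ into frequencies:
$$
e^{iAt}Be^{-iAt}=\sum_\nu e^{i\nu t}B_\nu,\qquad B_\nu=\sum_\lambda\Pi_{\lambda+\nu}B\,\Pi_\lambda.
$$
The form $\alpha=g(X_A,\cdot)$ annihilates $X_B$, and by (III) it is invariant under the flow of $A$. It therefore annihilates the field of $e^{iAt}Be^{-iAt}$ for every $t$. Averaging against $\cos\nu t$ shows that it annihilates the field of $C_\nu=B_\nu+B_{-\nu}$ for every $\nu\ge0$. Thus $\alpha(X_{A+sC_\nu})=1$ everywhere on $S$, and
$$
A+sC_\nu\ \text{ is invertible for all real } s. \tag{7.3}
$$

Assume from now on that the spectrum is not resonant. We claim that $B$ has no nonzero block between eigenvalues of $A$ of the same sign. Suppose that $\Pi_{\lambda+\nu}B\Pi_\lambda\ne0$, where $\nu\geq0$ and $\lambda,\lambda+\nu$ have the same sign. If $\nu=0$, let $E$ be the eigenspace of $\lambda$. If $\nu>0$, extend $\lambda,\lambda+\nu$ to a maximal progression of eigenvalues with step $\nu$, and let $E$ be the sum of the corresponding eigenspaces.

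In either case $E$ is invariant under $A$ and $C_\nu$, and $C_\nu|_E\ne0$. The absence of resonance implies that $A$ is definite on $E$. Then $A^{-1}C_\nu|_E$ is a nonzero operator, self-adjoint for a definite inner product, and so it has a nonzero real eigenvalue. This contradicts Eq. (7.3) and proves the claim.

Write $A=J_A|A|$ and $B=J_B|B|$ with $J_A^2=J_B^2=1$. The claim says that $J_ABJ_A=-B$. By symmetry, $J_BAJ_B=-A$. Hence $J_A$ and $J_B$ anticommute, and each of them commutes with $|A|$ and $|B|$. It follows that
$$
A^{-1}B=\left(|A|^{-1}|B|\right)(J_AJ_B)
$$
is a product of two commuting factors. The first factor is diagonalizable with positive eigenvalues, and the second has square $-1$. By Eq. (7.2), the only eigenvalues of $A^{-1}B$ are $\pm i$. Therefore $|A|=|B|$, so that $A^2=B^2$ and $AB+BA=0$. Applying this to every pair in an orthonormal basis of $V$ gives Eq. (7.1). ∎

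Equation (7.1) says that the Hamiltonians satisfy the anticommutation relations of Dirac matrices, up to a common positive factor that commutes with them. For Killing fields of the round metric, the corresponding relations are known (Ref. 8). Theorem 4 shows that, away from resonance, arbitrary metrics admit no families beyond those already served by Eq. (2.3).

The resonance condition cannot be dropped. The spin $3/2$ matrices share a metric by Theorem 1, although $s_1^2$ and $s_3^2$ are not proportional. Their spectrum contains the progression $-\frac12,\frac12,\frac32$. We have not classified the resonant families that are not Lie algebras, nor general linear families in infinite dimensions.
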